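\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[A short proof of rigidity for $\Sph^3\times\T^{n-3}$]{A short proof of the Llarull type theorem for $\Sph^3\times\T^{n-3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hao, Shi and Sun showed that a closed orientable Riemannian manifold of dimension $4\le n\le 7$, spin or not, is locally isometric to $\Sph^3\times\T^{n-3}$ if it has $R_g\ge 6$ and a $1$-Lipschitz map of non-zero degree to that product. We give a short proof based on the function $R_g-2|du|^2$, where $u$ is the spherical component of the map. The classical Schoen--Yau descent and a Dirac operator in dimension three show that this function cannot be positive. One variation of the metric then gives $\Ric_g=2u^*g_{\Sph^3}$, and the manifold splits. The proof needs no torical symmetrization, weights, $\mu$-bubbles, foliations or flows, and the map need not be smooth.
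\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive lower bound on scalar curvature limits the size of a manifold. Llarull's theorem \cite{Ll} makes this sharp for the round sphere, and Gromov's lectures \cite{Gr} describe many related results. A flat torus has no positive scalar curvature to contribute, so one expects the same limit to hold for the spherical factor of a product of a sphere and a torus. For the unit sphere $\Sph^3$, Hao, Shi and Sun \cite[Theorem 1.1]{HSS} confirmed this without a spin assumption. The purpose of this paper is to give a simpler proof of their theorem, which we state as follows.

\begin{theorem}\label{main}
Let $(M^n,g)$, $4\le n\le 7$, be a closed connected oriented Riemannian manifold with $R_g\ge 6$. Let $f=(u,\theta):M\to\Sph^3\times\T^{n-3}$ be a continuous map of non-zero degree such that $u$ is $1$-Lipschitz. Then there are a lattice $\Lambda\subset\R^{n-3}$ and an isometry
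\[
\Psi:\Sph^3\times(\R^{n-3}/\Lambda)\to (M,g)
\]
such that $u(\Psi(p,x))=p$ for all $(p,x)$.
\end{theorem}

\begin{remark}
If $f$ is $1$-Lipschitz, as in \cite{HSS}, then so is $u$. Theorem \ref{main} contains both conclusions of \cite[Theorem 1.1]{HSS}: $M$ is locally isometric to $\Sph^3\times\T^{n-3}$, and $u$ is an isometry on every spherical slice. The noncompact theorems of \cite{HSS} are not considered here.
\end{remark}

The proof in \cite{HSS} uses torical symmetrization to reach a three-dimensional slice, and a Dirac operator on a product of that slice with circles to show that it is round. It then returns to $M$ one dimension at a time by foliations and auxiliary minimization problems, following J. Zhu \cite{ZhuJ}. Chow \cite{Ch} treated spherical factors of other dimensions in spin manifolds by weighted slicing, a spectral form of Llarull's theorem, and foliations at each level. Recently G. Zhu \cite[Corollary 1.4]{ZhuG} obtained the global product for smooth maps to $\Sph^k\times\T^m$, in all dimensions and without a spin assumption. That result is more general than Theorem \ref{main} in the smooth case. It rests on a descent by warped $\mu$-bubbles and on the non-spin comparison and rigidity theorems of Wang, Wang, Xie and Zhu \cite{WWXZ}.

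We replace the two hypotheses on $R_g$ and $u$ by a condition on the single function
\[
S(g,u)=R_g-2|du|_g^2,\qquad |du|^2_g=\tr_g(u^*h),
\]
where $h$ is the round metric of $\Sph^3$. Since $du$ has rank at most three, the hypotheses of Theorem \ref{main} give $S(g,u)\ge0$. The term $|du|_g^2$ has three useful properties. It does not increase under restriction to a hypersurface, and it scales like scalar curvature, so the original descent of Schoen and Yau \cite{SY} applies to $S$ unchanged. In dimension three it dominates the twisting term in the Lichnerowicz formula. These two properties rule out $S>0$ for \emph{every} metric on $M$. Finally, it is linear in $g^{-1}$. We may therefore vary $g$ in any direction, with no Lipschitz condition to preserve, and the first variation gives
\[
\Ric_g=2u^*h
\]
on all of $M$. Bochner's theorem then finishes the proof. We never study the equality case on a slice or for a spinor, and so we never have to return from a slice to $M$.

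Each of these steps has a precedent. The function $S$ and the tensor $\Ric_g-2u^*h$ are familiar from Ricci flow coupled with harmonic map flow \cite{Mu}, and scale invariant forms of Llarull's inequality go back to Listing \cite{Li}. Seshadri \cite{Se} applied the conformal descent to scalar curvature minus the norm of a tensor. Cecchini, Wang, Xie and Zhu \cite{CWXZ} made the same conformal change for $R_g-6\|du\|_{\mathrm{op}}^2$ on a $3$-manifold, and reduced rigidity of $\Sph^4$ to a strict inequality by means of flows. Our Dirac argument is the three-dimensional case of the spectral flow argument of Li, Su and Wang \cite{LSW}, with the curvature term bounded by $|du|^2$. The variation is Bourguignon's argument for Ricci flatness (see \cite{KW}); a version with a boundary term depending on a map appears in \cite[Section 2.1]{WWXZ}. The closest earlier rigidity argument is that of \cite{ZhuG}. There, deformations that enlarge the metric give $\Ric_g\ge0$, parallel $1$-forms split off the torus, and Llarull's rigidity theorem identifies the fibre. Our contribution is the observation that the one function $S$ carries the whole proof.

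Apart from textbook Riemannian and spin geometry, we quote two results: the existence of smooth area-minimizing hypersurfaces, and the index theorem for spectral flow. Both are stated below. No form of Llarull's or Listing's theorem is assumed.

Section \ref{sec2} contains the descent step and the three-dimensional case. Theorem \ref{main} is proved in Section \ref{sec3}.

\section{Minimal hypersurface, conformal change and Dirac operator}\label{sec2}

Throughout, $M^n$ is closed, connected and oriented, $n\ge3$, and all metrics are smooth. For a Lipschitz map $u:M\to\Sph^3$, the differential exists almost everywhere and $S(g,u)\in L^\infty(M)$. Put
\[
Q_{g,u}(\varphi)=\int_M\big(2|\nabla\varphi|_g^2+S(g,u)\varphi^2\big)\,dV_g,
\]
and let $\lambda(g,u)$ be the infimum of $Q_{g,u}(\varphi)$ over smooth $\varphi$ with $\int_M\varphi^2dV_g=1$.

We call $u$ \emph{essential} if $(u,\theta):M\to\Sph^3\times\T^{n-3}$ has non-zero degree for some continuous map $\theta$. This depends only on the homotopy class of $u$. For $n=3$ it means that $\deg u\neq0$.

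\subsection{Minimal hypersurface and conformal change}

We use the following result of geometric measure theory \cite[5.1.6 and 5.4.15]{Fe}, as in \cite{SY}. If $n\le7$, every class in $H_{n-1}(M;\Z)$ is an integer combination of classes of smooth, closed, connected, oriented, embedded stable minimal hypersurfaces of $(M,g)$.

\begin{lemma}[Descent]\label{descent}
Let $4\le n\le7$, and let $u$ be smooth and essential with $S(g,u)>0$. Then there is a closed connected oriented hypersurface $\Sigma\subset M$ such that $u|_\Sigma$ is essential and $\lambda(g|_\Sigma,u|_\Sigma)>0$.
\end{lemma}

\begin{proof}
Choose a smooth map $\theta=(\theta',\theta''):M\to\T^{n-4}\times\R/\Z$ with $\deg(u,\theta)\ne0$. Let $\Omega$ be the pull-back by $(u,\theta')$ of a volume form of total volume one on $\Sph^3\times\T^{n-4}$. Write the Poincar\'e dual of the integral class $[d\theta'']$ as $\sum_jk_j[\Sigma_j]$, with $\Sigma_j$ as above. Then
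\[
0\ne\deg(u,\theta)=\int_M\Omega\wedge d\theta''=\pm\sum_jk_j\int_{\Sigma_j}\Omega .
\]
So $(u,\theta')$ has non-zero degree on some $\Sigma=\Sigma_j$, and $u|_\Sigma$ is essential.

Let $\nu$ and $A$ be the unit normal and second fundamental form of $\Sigma$. Stability and the Gauss equation give, for every $\varphi\in C^\infty(\Sigma)$,
\[
\int_\Sigma2|\nabla\varphi|^2\ge\int_\Sigma2\big(\Ric_g(\nu,\nu)+|A|^2\big)\varphi^2=\int_\Sigma\big(R_g-R_\Sigma+|A|^2\big)\varphi^2 .
\]
Since $|d(u|_\Sigma)|^2\le|du|^2$, it follows that
\[
\int_\Sigma\Big(2|\nabla\varphi|^2+\big(R_\Sigma-2|d(u|_\Sigma)|^2\big)\varphi^2\Big)\ge\int_\Sigma S(g,u)\varphi^2 .
\]
Hence $\lambda(g|_\Sigma,u|_\Sigma)\ge\min_MS(g,u)>0$.
\end{proof}

\begin{lemma}[Conformal change]\label{conformal}
If $u$ is smooth and $\lambda(g,u)>0$, then $S(\tilde g,u)>0$ for some metric $\tilde g$ conformal to $g$.
\end{lemma}

\begin{proof}
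Let $c_n=4(n-1)/(n-2)$, and let $w>0$ be the first eigenfunction of $-c_n\Delta_g+S(g,u)$. As $c_n>2$, its eigenvalue $\mu$ is at least $\lambda(g,u)$. For $\tilde g=w^{4/(n-2)}g$ we have $|du|_{\tilde g}^2=w^{-4/(n-2)}|du|_g^2$. The transformation law of scalar curvature therefore gives
\[
S(\tilde g,u)=w^{-\frac{n+2}{n-2}}\big(-c_n\Delta_gw+S(g,u)w\big)=\mu\,w^{-\frac4{n-2}}>0.\qedhere
\]
\end{proof}

\subsection{Dirac operator}

Now let $n=3$. Then $M$ is parallelizable, and we fix a spin structure. Identify $\R^4=\mathbb C^2$ with the space of matrices $\left(\begin{smallmatrix}z&-\bar w\\ w&\bar z\end{smallmatrix}\right)$. Then $\Sph^3=SU(2)$, and the Euclidean norm equals the operator norm $\|\cdot\|$.

For a smooth map $u:M\to SU(2)$, put $a=u^{-1}du$. Let $D_t$, $0\le t\le1$, be the Dirac operator of $(M,g)$ twisted by the trivial bundle $M\times\mathbb C^2$ with the unitary connection $d+ta$. The index theorem for spectral flow (\cite[Section 7]{APS}, \cite[Theorem 2.8]{Ge}; see also \cite[Section 3.2]{LSW}) states that the net number of eigenvalues of $D_t$ that cross zero is
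\begin{equation}\label{sf}
\operatorname{sf}\{D_t\}=\pm\frac1{24\pi^2}\int_M\tr(a\wedge a\wedge a)=\pm\deg u .
\end{equation}
This is a topological formula, valid for every metric.

\begin{proposition}\label{dirac}
If $n=3$, $u$ is smooth and $S(g,u)>0$, then $\deg u=0$.
\end{proposition}

\begin{proof}
Since $da=-a\wedge a$, the connection $d+ta$ has curvature
\[
F_t(X,Y)=-t(1-t)\,[a(X),a(Y)].
\]
Let $e_1,e_2,e_3$ be an orthonormal frame. We have $\|a(e_i)\|=|du(e_i)|$ and $t(1-t)\le\frac14$, so
\[
\sum_{i<j}\|F_t(e_i,e_j)\|\le\frac12\sum_{i<j}|du(e_i)|\,|du(e_j)|\le\frac12|du|^2 .
\]
The Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
\[
D_t^2=\nabla^*\nabla+\frac{R_g}4+\sum_{i<j}e_ie_j\otimes F_t(e_i,e_j),
\]
and Clifford multiplication by $e_ie_j$ is unitary. Thus every twisted spinor $\psi$ satisfies
\[
\int_M|D_t\psi|^2\ge\int_M\Big(\frac{R_g}4-\frac{|du|^2}2\Big)|\psi|^2=\frac14\int_MS(g,u)|\psi|^2 .
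\]
So no $D_t$ has a kernel. The spectral flow vanishes, and \eqref{sf} gives $\deg u=0$.
\end{proof}

\section{Proof of the main result}\label{sec3}

We first prove a nonexistence statement that holds for all metrics. Rigidity then follows by differentiating it with respect to the metric.

\subsection{Nonexistence}

\begin{proposition}\label{nonexistence}
Let $3\le n\le7$, and let $u:M^n\to\Sph^3$ be Lipschitz and essential. Then $\lambda(g,u)\le0$ for every metric $g$ on $M$.
\end{proposition}

\begin{proof}
Suppose that $\lambda(g,u)>0$, and assume first that $u$ is smooth. By Lemma \ref{conformal} we may assume that $S(g,u)>0$. If $n=3$, this contradicts Proposition \ref{dirac}. If $n\ge4$, Lemma \ref{descent} gives a smooth counterexample of dimension $n-1$. The smooth case follows by induction.

Now let $u$ be Lipschitz. Since $\lambda(g,u)>0$ and $S(g,u)$ is bounded, there is $c>0$ with $Q_{g,u}(\varphi)\ge c\|\varphi\|^2_{W^{1,2}}$ for all $\varphi$. Mollifying $u$ as a map to $\R^4$ and projecting radially, we obtain smooth maps $u_j:M\to\Sph^3$ that converge to $u$ uniformly and in $W^{1,n}$. By the H\"older and Sobolev inequalities,
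\[
|Q_{g,u_j}(\varphi)-Q_{g,u}(\varphi)|\le C\,\big\||du_j|^2-|du|^2\big\|_{L^{n/2}}\|\varphi\|_{W^{1,2}}^2 .
\]
For large $j$, therefore, $\lambda(g,u_j)>0$ and $u_j$ is homotopic to $u$. This contradicts the smooth case.
\end{proof}

\subsection{Rigidity}

\begin{lemma}[First variation]\label{variation}
Let $3\le n\le7$, and let $u:M^n\to\Sph^3$ be Lipschitz and essential. If $S(g,u)\ge0$ almost everywhere, then $\Ric_g=2u^*h$ almost everywhere.
\end{lemma}

\begin{proof}
Let $k$ be a smooth symmetric $2$-tensor, and put $g_t=g-tk$ for small $t>0$. The derivative of $|du|^2_{g_t}$ at $t=0$ is $\langle u^*h,k\rangle$. Together with the variation formula for scalar curvature \cite[Theorem 1.174]{Be}, this gives
\[
S(g_t,u)=S(g,u)+tW+O(t^2),\qquad W=\langle\Ric_g-2u^*h,k\rangle+\Delta\tr k-\Div\Div k .
\]
Because $u^*h$ is bounded, $W$ is bounded and the error term is uniform on $M$. In particular $S(g_t,u)\ge tW-Ct^2$.

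By Proposition \ref{nonexistence} there are smooth $\varphi_t$ with $\int_M\varphi_t^2\,dV_{g_t}=1$ and $Q_{g_t,u}(\varphi_t)\le t^2$. Hence
\begin{equation}\label{test}
2\int_M|\nabla\varphi_t|_{g_t}^2\,dV_{g_t}+t\int_MW\varphi_t^2\,dV_{g_t}\le(C+1)t^2 .
\end{equation}
It follows that $\|\nabla\varphi_t\|_{L^2}\to0$ as $t\to0$. By the Poincar\'e inequality and the normalization, $\varphi_t^2\to1/\operatorname{Vol}(M,g)$ in $L^1$. Now drop the first term of \eqref{test}, divide by $t$, and let $t\to0$. We obtain
\[
0\ge\int_MW\,dV_g=\int_M\langle\Ric_g-2u^*h,k\rangle\,dV_g .
\]
This holds for every $k$, and so also for $-k$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=n-3$. Almost everywhere, $u^*h\le g$ and $u^*h$ has rank at most three. Hence $|du|^2\le3$ and $S(g,u)\ge0$. Lemma \ref{variation} gives $\Ric_g=2u^*h$ almost everywhere, and by continuity $0\le\Ric_g\le2g$ everywhere.

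A map of non-zero degree is injective on real cohomology, so $b_1(M)\ge m$. By Bochner's theorem, harmonic $1$-forms on $M$ are parallel. We may thus choose $m$ orthonormal parallel $1$-forms. By de Rham's theorem the universal cover of $M$ is a Riemannian product $N^3\times\R^m$, with $N$ complete and simply connected, in which these forms lift to $dx_1,\dots,dx_m$. We have $\Ric_N\le2g_N$, while the trace $R_N=R_g$ is at least $6$. So $\Ric_N=2g_N$. An Einstein $3$-manifold has constant curvature, and therefore $N$ is the unit sphere $\Sph^3$.

Let $\tilde u:\Sph^3\times\R^m\to\Sph^3$ be the lift of $u$. Almost everywhere,
\[
2|d\tilde u(\partial_{x_i})|^2=\Ric(\partial_{x_i},\partial_{x_i})=0 .
\]
As $\tilde u$ is Lipschitz, this means that $\tilde u(p,x)=v(p)$ for a $1$-Lipschitz map $v:\Sph^3\to\Sph^3$. The map $v$ is onto, because $f$ has non-zero degree.

Such a map is an isometry. Indeed, given $p$, choose $p'$ with $v(p')=-v(p)$. Then $d(p,p')\ge\pi$, so $p'=-p$. For every $q$ we get
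\[
\pi=d(v(p),v(q))+d(v(q),v(-p))\le d(p,q)+d(q,-p)=\pi,
\]
which forces $d(v(p),v(q))=d(p,q)$. Using $v$ to identify $N$ with the target sphere, we may assume that $\tilde u(p,x)=p$.

Every deck transformation preserves $\tilde u$ and the forms $dx_i$, so it has the form $(p,x)\mapsto(p,x+\xi)$ with $\xi\in\R^m$ constant. These vectors $\xi$ form a discrete subgroup $\Lambda\subset\R^m$, which is a lattice because $M$ is compact. Thus $M$ is isometric to $\Sph^3\times(\R^m/\Lambda)$, and $u$ is the projection to the first factor.
\end{proof}

\end{document}
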